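# From Proofs of Unitarity to Quantum Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the circuit extraction problem, with ancillas, for the ZX-calculus with its standard rules and all *phase polynomial identities*. First, we show that every non-zero diagram has a unique normal form in this calculus. The normal form determines the least T-count that any sequence of rewrites can reach. Second, we show that three conditions on a diagram $D$ are equivalent: the equation $D^\dagger D=\mathrm{id}$ is derivable, the normal form has a new kind of *flow*, and $D$ can be rewritten into a circuit with clean ancillas. The conditions can be decided, and the circuit found, in polynomial time. A Clifford+T diagram satisfying them can be run deterministically, using measurements and Clifford corrections, with no more T gates than it has T-spiders. This answers a question of Kissinger and van de Wetering, and extends efficient extraction strictly beyond gflow, Pauli flow and ZX-flow.

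## 1 Introduction

We study the problem of *extracting* a quantum circuit from a ZX-diagram that is *provably* an isometry.

*Extraction* is the passage from a fine description of a computation back to a coarse one. Circuits embed into ZX-diagrams, where more rewrites are available, but a rewritten diagram need not resemble anything that can be run. Lobski [21, Section 6.3] presents this situation as a layered monoidal theory. There, as elsewhere, each new rewrite is checked twice. It must be sound, and it must preserve a flow, the combinatorial certificate that makes extraction possible.

By *provably* we mean that $D^\dagger D=\mathrm{id}$ follows from the rules. This property holds for circuits and is automatically preserved by every rewrite. We show that, for a large calculus, it is all that extraction requires.

### 1.1 Flow and phase polynomials

Circuits can be extracted efficiently from diagrams with gflow [11, 7], Pauli flow [25] or ZX-flow [20]. Some condition is needed, since extraction from arbitrary unitary diagrams is #P-hard [10].

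These conditions are not preserved by the phase polynomial identities that underlie many of the best T-count optimisers [4, 16, 9, 24]. Kissinger and van de Wetering [19, Section 3] proposed applying such identities to a whole simplified diagram. They observed that this destroys flow, and asked whether a deterministic computation can still be recovered, possibly with measurements and classical control. The same obstacle is the motivating example of [10].

Write $\equiv$ for equality under the standard rules together with all phase polynomial identities (Definition 3.1). Our main result combines Theorems 6.2 and 6.4.

**Main theorem.** *For a ZX-diagram $D$, the following are equivalent:*

- *$D^\dagger D\equiv\mathrm{id}$;*
- *$D$ is non-zero and its normal form has a flow in the sense of Definition 5.2;*
- *$D\otimes|0\rangle^{\otimes k}\equiv C$ for some $k$ and some circuit $C$.*

*These conditions can be decided, and $C$ constructed, in polynomial time. If they hold for a Clifford+T diagram with $t$ T-spiders, we also obtain a deterministic adaptive implementation with at most $t$ T gates.*

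The algorithm receives only $D$. It needs neither a circuit from which $D$ was obtained nor a derivation.

### 1.2 A motivating example: The CCZ gate

Consider the following function of three bits:
$$f(a,b,y)=\tfrac{\pi}{4}\big(y-(y\oplus a)-(y\oplus b)+(y\oplus a\oplus b)\big).$$
We have $e^{if}=(-i)^{ab}(-1)^{aby}$, whence
$$\mathrm{CCZ}\ \propto\sum_{a,b,c,y}e^{if(a,b,y)}(-i)^{y\oplus c}\,|abc\rangle\langle abc|.\tag{1}$$
The right-hand side is a ZX-diagram with four T-spiders. It has no gflow, Pauli flow or ZX-flow. Indeed, each of these would give an ancilla-free circuit with at most four T gates, whereas seven are needed [14].

Nevertheless, the diagram can be run. Summing over $y$ amounts to measuring a qubit in the X basis, and the unwanted outcome inserts the sign $(-1)^y$. The substitution $y\mapsto y\oplus1$ exchanges this sign for $(-1)^{ab+c}$, up to a global phase, and Clifford gates remove the latter. This is essentially the construction of Jones [17].

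We shall see that every proof of $D^\dagger D\equiv\mathrm{id}$ guarantees a complete set of corrections of this kind.

### 1.3 Structure of the paper and summary of contributions

- **Section 2** recalls stabiliser theory and derivatives of phase functions. This material is standard.
- **Section 3** identifies derivability with connectedness in a category of path sums.
- **Section 4** proves uniqueness of normal forms (Theorem 4.2) and determines the optimal T-count (Corollary 4.3).
- **Section 5** introduces flow. Its main result, Lemma 5.4, shows that the simplifications of $D^\dagger D$ correspond to corrections for $D$.
- **Section 6** proves the main theorem. It also solves the word problem for extractable diagrams in polynomial time (Corollary 6.6).
- **Section 7** discusses related work and open questions.

## 2 Preliminaries

### 2.1 Notation, conventions and terminology

All spaces that index sums are finite-dimensional vector or affine spaces over $\mathbb F_2$. Phases lie in $\mathbb T=\mathbb R/2\pi\mathbb Z$. In an expression $\alpha a(x)$, where $a$ is an affine form, we read $a(x)$ as the integer $0$ or $1$. The symbol $\propto$ denotes equality up to a non-zero scalar. Diagrams and matrices are both composed from right to left.

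A *diagram* $D:m\to n$ is a string diagram generated by Hadamard gates, Z-spiders
$$|0\cdots0\rangle\langle0\cdots0|+e^{i\alpha}|1\cdots1\rangle\langle1\cdots1|,$$
and X-spiders, which are defined in the same way in the Hadamard basis. The diagram $D^\dagger$ is obtained by reflecting $D$ and negating its phases.

A spider is *Clifford* if $\alpha\in\frac\pi2\mathbb Z$. We write $t(D)$ for the number of non-Clifford spiders. A diagram is *Clifford* if $t(D)=0$, and *Clifford+T* if all its phases lie in $\frac\pi4\mathbb Z$.

A *circuit* is a diagram built from CNOT, Hadamard gates, phase gates $Z_\alpha$ and preparations of $|0\rangle$. It contains no postselection.

### 2.2 Stabiliser maps

A *stabiliser map* is a non-zero matrix proportional to that of a Clifford diagram. We use the following standard facts [1, 6, 12].

**(S1)** Bending the inputs of a stabiliser map gives a stabiliser state. The support of such a state is an affine subspace, whose directions are exactly the X-parts of its Pauli stabilisers. Its non-zero amplitudes differ by powers of $i$.

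**(S2)** The range of a stabiliser map $M$ is a joint eigenspace of the group of Paulis $P$ with $PM\propto M$.

**(S3)** In polynomial time, one can decide whether a Clifford diagram is zero, and otherwise compute generators of its stabiliser group. From these generators one can test proportionality and recover a diagram of size polynomial in the number of inputs and outputs. One can also decide whether the map is proportional to an isometry, and if so find a Clifford circuit for it.

### 2.3 Phase functions

Let $A$ be an affine space with space of directions $V$, and let $f:A\to\mathbb T$. Put $\partial_uf(x)=f(x+u)-f(x)$. These operators commute, and
$$\partial_{u+v}=\partial_u+\partial_v+\partial_u\partial_v,\qquad \partial_u\partial_u=-2\partial_u.\tag{2}$$
As in [26], $f$ has *degree at most $d$* if all its derivatives of order $d+1$ vanish. By (2), it suffices to check this on a generating set of directions.

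In coordinates, the functions of degree at most one are $c+\pi b$, with $c$ constant and $b$ linear. Those of degree at most two are
$$c+\tfrac\pi2\sum_i m_{ii}x_i+\pi\sum_{i<j}m_{ij}x_ix_j,\qquad m_{ij}\in\mathbb Z.\tag{3}$$
We call the latter *Clifford phases*, since they give the diagonal Clifford unitaries. The second derivative of (3) in directions $u,w$ is $\pi m(u,w)$, where $m$ is the symmetric bilinear form with entries $m_{ij}$ modulo $2$.

For a subspace $K\subseteq V$, define
$$U(K)=\{u\in V:\ \partial_u\partial_wf\text{ is constant for every }w\in K\}.$$
By (2), this is a subspace, and
$$\partial_u\partial_wf=\pi\beta(u,w)\tag{4}$$
for a bilinear form $\beta:U(K)\times K\to\mathbb F_2$. The *radical* of $f$ is $\operatorname{Rad}f=U(V)$. Thus $u\in\operatorname{Rad}f$ if and only if $\partial_uf$ has degree at most one.

**Lemma 2.1.** *Let $U\subseteq\operatorname{Rad}f$ be a subspace, and let $r$ be the projection along $U$ onto a complementary affine subspace $B\subseteq A$. Then $q=f-fr$ is a Clifford phase.*

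*Proof.* A third derivative with a direction in $U$ vanishes on both $f$ and $fr$, hence on $q$. It follows that every third derivative of $q$ is $U$-invariant. If its three directions are parallel to $B$, it vanishes on $B$, because $q$ does. It therefore vanishes everywhere. ∎

## 3 The phase calculus

### 3.1 Equations

Let $E_\alpha=\langle0|+e^{i\alpha}\langle1|$ be the Z-spider of type $1\to0$. For an affine form $a$ on $\mathbb F_2^n$, choose a Clifford diagram $L_a$ for $|x\rangle\mapsto|x\rangle|a(x)\rangle$. The *phase gadget*
$$G(\alpha,a)=(\mathrm{id}\otimes E_\alpha)L_a$$
multiplies $|x\rangle$ by $e^{i\alpha a(x)}$.

**Definition 3.1 (Phase calculus).** Let $\equiv$ be the smallest congruence on diagrams containing the following equations.

- **(U)** A Z-spider with phase $\alpha$ equals a phase-free Z-spider with an additional leg ending in $E_\alpha$. An X-spider equals the corresponding Z-spider with a Hadamard gate on every leg.
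- **(C)** Clifford diagrams with proportional non-zero matrices are equal.
- **(P)** Two products of gadgets on the same wires are equal if their phase functions $\sum_j\alpha_ja_j$ differ by a constant.

Constant forms, empty products and $n=0$ are allowed in (P).

This calculus contains the standard ZX rules, as used in [7, 19, 21]. Those involving only Clifford phases are instances of (C), and colour change is part of (U). Using (U) and (C), spider fusion, $\pi$-commutation and copying reduce respectively to the following instances of (P):
$$G(\alpha,x)G(\alpha',x)\equiv G(\alpha+\alpha',x),\qquad G(\alpha,1\oplus x)\equiv G(-\alpha,x),\qquad G(\alpha,0)\equiv\mathrm{id}.$$
Conversely, (U) and (C) follow from the standard rules up to scalars [6]. The addition is therefore (P), which includes all spider nest identities [9].

The equations preserve matrices up to a non-zero scalar. Hence a derivation starting from a non-zero diagram involves only non-zero diagrams and subdiagrams. Except in the statements of Section 6, all diagrams are assumed to be non-zero.

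Up to a constant, every $f:\mathbb F_2^n\to\mathbb T$ is the phase function of a product of gadgets, since the characters span the real-valued functions. We denote such a product by $G_f$. It is unique up to $\equiv$. It equals a circuit, because each non-constant gadget is a Clifford conjugate of a phase gate by (U) and (C).

### 3.2 Path sums

We use a variant of path sums [2] in which all the Clifford data are collected into one stabiliser map.

**Definition 3.2 (Path sum).** A family of matrices $(\psi_x)_{x\in A}$ indexed by an affine space is a *stabiliser family* if
$$\Psi=\sum_x\psi_x\otimes|x\rangle$$
is a stabiliser map in some, hence every, system of affine coordinates. A *path sum* $S=(A,\psi,f)$ consists of such a family and a function $f:A\to\mathbb T$. Its *terms* are $\varphi_x=e^{if(x)}\psi_x$. Its *value* is $\sum_x\varphi_x$, which we require to be non-zero.

The *support* $\{x:\psi_x\ne0\}$ is an affine subspace, by (S1).

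**Definition 3.3 (Morphism of path sums).** A *morphism* $h:(A,\psi,f)\to(A',\psi',f')$ is an affine map such that $f-f'h$ is a Clifford phase and, for a common scalar $c\ne0$,
$$\varphi'_y=c\sum_{h(x)=y}\varphi_x\qquad\text{for all }y\in A'.$$
Two sums are *connected* if a zigzag of morphisms joins them.

Morphisms compose and preserve values up to a scalar. A bijective morphism is an isomorphism. Restricting the codomain to the image factors every morphism into a surjective one followed by an injective one.

The composite of two sums is $(A\times A',\psi'_{x'}\psi_x,f(x)+f'(x'))$, and the tensor product is analogous. The adjoint is $(A,\psi^\dagger,-f)$. These operations extend to morphisms, so they preserve connectedness.

We use them to assign a sum $\Sigma(D)$ to each diagram. A Clifford generator $M$ is sent to the one-point sum with value $M$. A non-Clifford Z-spider is sent to
$$(\mathbb F_2,\ |x\cdots x\rangle\langle x\cdots x|,\ \alpha x),$$
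and an X-spider to the same sum in the Hadamard basis. Thus $\Sigma(D)$ has dimension $t(D)$ and phase function $\sum_j\alpha_jx_j$. We say that $S$ *represents* $D$ if it is connected to $\Sigma(D)$.

**Lemma 3.4.** *The sum $(\mathbb F_2^n,|y\rangle\langle y|,g)$ represents $G_g$. If $(A,\psi,f)$ represents $D$, then:*

1. *$(A,M\psi,f)$ represents $MD$, for Clifford $M$;*
2. *if $\psi_x=\psi'_x\otimes|h(x)\rangle$ with $h$ affine, then $(A,\psi,f+gh)$ represents $(\mathrm{id}\otimes G_g)D$.*

*Proof.* The map $y\mapsto(a_j(y))_j$, where $j$ ranges over the non-Clifford gadgets, is a morphism into $\Sigma(G_g)$. Part 1 is immediate. In part 2, the composite sum is supported on the graph $y=h(x)$, and the inclusion of this graph is a morphism. ∎

In the other direction, choose coordinates $A=\mathbb F_2^k$ and a Clifford diagram for $\Psi$, and put
$$\Delta(S)=\big(\mathrm{id}\otimes E_0^{\otimes k}G_f\big)\Psi.$$
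The sum $(A,\psi_x\otimes|x\rangle,0)$ represents $\Psi$, by its morphism to a point. Lemma 3.4 then shows that $S$ represents $\Delta(S)$.

**Proposition 3.5.** *We have $D\equiv D'$ if and only if $\Sigma(D)$ and $\Sigma(D')$ are connected.*

*Proof.* The two sides of (U) or (C) have isomorphic sums. The two sides of (P) have connected sums by Lemma 3.4. Since connectedness is preserved by contexts, this proves the 'only if' direction.

For the converse, rule (U) gives
$$D\equiv(\mathrm{id}\otimes E_{\alpha_1}\otimes\dots\otimes E_{\alpha_t})\Psi,$$
where $\Psi$ belongs to $\Sigma(D)$. Since $E_\alpha\equiv E_0G(\alpha,x)$ by (C), we obtain $D\equiv\Delta\Sigma(D)$.

It remains to show that a morphism $h:S\to S'$ gives $\Delta(S)\equiv\Delta(S')$, in any coordinates. Put $q=f-f'h$, choose $G_q$ Clifford, and let $[h]$ be a Clifford diagram for $|x\rangle\mapsto|h(x)\rangle$. Rule (C) gives
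$$\Psi'\equiv(\mathrm{id}\otimes[h]G_q)\Psi,\qquad G(\alpha,a)[h]\equiv[h]G(\alpha,ah),\qquad E_0^{\otimes k'}[h]\equiv E_0^{\otimes k}.$$
Hence $\Delta(S')\equiv(\mathrm{id}\otimes E_0^{\otimes k}G_{f'h}G_q)\Psi$, which equals $\Delta(S)$ by (P). ∎

In particular, $\equiv$ is preserved by taking adjoints.

## 4 Normal form

**Definition 4.1 (Reduced sum).** A sum is *reduced* if it has full support and $\operatorname{Rad}f=0$.

There are two ways to simplify a sum. We may restrict it to its support. We may also *sum out* a subspace $U\subseteq\operatorname{Rad}f$: in the notation of Lemma 2.1, the projection $r$ is a morphism onto
$$\Big(B,\ \sum_{r(x)=y}e^{iq(x)}\psi_x,\ f|_B\Big).$$
The new family is obtained by Clifford operations and is non-zero, so it is a stabiliser family. In both simplifications, the new phase function is a restriction of the old one.

**Theorem 4.2 (Normal form).** *Every path sum is connected to a reduced sum, which is unique up to isomorphism. It is obtained by repeatedly restricting to the support and summing out the radical.*

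*Proof.* If a sum is not reduced, one of the two operations lowers its dimension. This gives existence.

For uniqueness, write $S\Rightarrow S'$ if there is a surjective morphism $S\to S'$ or an injective morphism $S'\to S$. By the factorisation of morphisms, $\Rightarrow$ generates connectedness. Suppose $S\Rightarrow S_1$ and $S\Rightarrow S_2$. We find $S_3$ with $S_1\Rightarrow S_3$ and $S_2\Rightarrow S_3$.

**Case 1:** both morphisms are injections into $S$. Both images contain the support of $S$. The restriction $S_3$ of $S$ to its support therefore maps injectively into $S_1$ and $S_2$.

**Case 2:** we have an injection $S_1\to S$ and a surjection $S\to S_2$. Factor their composite as a surjection $S_1\to S_3$ followed by an injection $S_3\to S_2$.

**Case 3:** we have surjections $h_i:S\to S_i$. The kernel $U_i$ of the linear part of $h_i$ lies in $\operatorname{Rad}f$, since $f$ differs from a $U_i$-invariant function by a Clifford phase. Let $h:S\to S_3$ sum out $U_1+U_2$. Then $h=h_i'h_i$ for affine surjections $h_i'$.

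The function $f_i-f_3h_i'$ becomes a Clifford phase on composing with $h_i$. Since $h_i$ has an affine section, it is itself a Clifford phase. Summing over the fibres in two stages verifies the condition on terms. Thus each $h_i'$ is a morphism.

Hence $\Rightarrow$ has the diamond property, and connected sums have a common reduct. Every step from a reduced sum is an isomorphism, which proves uniqueness. ∎

The *normal form* of $D$ is the reduced sum representing it. By Proposition 3.5, two diagrams are equal in the calculus exactly when their normal forms are isomorphic.

Let $\Gamma\subseteq\mathbb T$ be a subgroup containing $\pi/2$. Write $\operatorname{rk}_\Gamma f$ for the least $r$ such that $f-\sum_{j=1}^r\alpha_ja_j$ is a Clifford phase for some $\alpha_j\in\Gamma$ and affine forms $a_j$.

**Corollary 4.3 (Optimal T-count).** *Let $D$ have phases in $\Gamma$ and normal form $(A,\psi,f)$. Among the diagrams $D'\equiv D$ with phases in $\Gamma$, the least value of $t(D')$ is $\operatorname{rk}_\Gamma f$.*

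*Proof.* The phase function of $\Sigma(D')$ has rank at most $t(D')$. Restriction does not increase rank, and isomorphisms preserve it. Hence $\operatorname{rk}_\Gamma f\le t(D')$. Equality is attained by using an optimal decomposition of $f$ in $\Delta(A,\psi,f)$. ∎

For $\Gamma=\frac\pi4\mathbb Z$, this is the symmetric rank of the signature tensor of $f$, the quantity minimised in [16, 24]. Thus no interleaving of rewrites improves on normalising first and then applying (P) once, optimally.

## 5 Flow

From now on we choose an origin and write $S=(V,\psi,f)$, with $V$ a vector space.

### 5.1 Symmetries and corrections

**Definition 5.1 (Correction).** A *symmetry* of $\psi$ is a triple $(u,P,\ell)$ satisfying
$$P\psi_{x+u}=e^{i\ell(x)}\psi_x\qquad\text{for all }x.$$
Here $u\in V$, $P$ is a Pauli on the outputs, and $\ell=c+\pi b_0$ with $c\in\frac\pi2\mathbb Z$ and $b_0$ linear.

Let $b$ be a linear form and $K\subseteq V$ a subspace. The symmetry *corrects $b$ over $K$* if
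$$g=\pi b-\ell-\partial_uf$$
is $K$-invariant.

A correction satisfies
$$e^{ig(x)}P\varphi_{x+u}=(-1)^{b(x)}\varphi_x.\tag{5}$$
It thus exchanges the sign $(-1)^b$ for an operation that only needs access to the outputs and to $x$ modulo $K$. By (4), the condition for being a correction is equivalent to
$$u\in U(K)\qquad\text{and}\qquad b|_K=b_0|_K+\beta(u,-).\tag{6}$$

The symmetries are the Pauli stabilisers of $\Psi$ that act trivially on its inputs, so the pairs $(u,b_0)$ form a vector space. By (6), the forms correctable over $K$ also form a vector space. We denote their common kernel by $K^-$. The trivial symmetry corrects every form vanishing on $K$, whence $K^-\subseteq K$.

**Definition 5.2 (Flow).** A sum has a *flow* if $\Psi$ is proportional to an isometry and $V$ has a basis $e_1,\dots,e_k$ such that each coordinate $x_j$ is correctable over $\langle e_1,\dots,e_j\rangle$.

In other words, the function $g$ correcting $x_j$ depends only on $x_{>j}=(x_{j+1},\dots,x_k)$. In (1), the coordinates $y,a,b$, in this order, give a flow. The last two are corrected by $Z_1$ and $Z_2$. The first is corrected by $u=e_y$, $P=Z_3$ and $g=\frac\pi2+\pi ab$.

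**Lemma 5.3.** *Let $\psi$ be a stabiliser family with full support on $V$.*

1. *If $P\psi_u\propto\psi_0$ for a Pauli $P$, then $(u,P,\ell)$ is a symmetry for some $\ell$.*
2. *Suppose a linear form $b$ vanishes at every $w$ with $\psi_0^\dagger\psi_w\ne0$. Then there are a Pauli $P$ and a scalar $\lambda$ with $P\psi_w=\lambda(-1)^{b(w)}\psi_w$ for all $w$.*

*Proof.* (1) By (S1) and full support, for each $v\in V$ there are Paulis $P_v,Q_v$, a scalar $c_v$ and a linear form $b_v$ such that
$$\psi_{x+v}=c_v(-1)^{b_v(x)}P_v\psi_xQ_v\qquad\text{for all }x.$$
Consequently, $P\psi_{x+u}=\lambda\psi_x$ implies $P\psi_{x+v+u}=\varepsilon_v\lambda\psi_{x+v}$. Here $\varepsilon_v$ is $(-1)^{b_v(u)}$ times the commutation sign of $P$ and $P_v$, and does not depend on $x$.

Starting from $x=0$, we obtain $P\psi_{x+u}=\lambda(x)\psi_x$ for all $x$, with $\lambda(x+v)=\varepsilon_v\lambda(x)$. Thus $\lambda/\lambda(0)$ is a character. Finally, $\lambda(0)$ is a power of $i$ by (S1).

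(2) Apply part 1 with $u=0$ and each choice of origin. It shows that the group of Paulis with $P\psi_w\propto\psi_w$ is independent of $w$. Each of its elements satisfies $P\psi_w=\lambda_P(-1)^{b_P(w)}\psi_w$ for a linear form $b_P$, and these forms constitute a vector space.

By (S2), the ranges of $\psi_0$ and $\psi_w$ are equal if all $b_P(w)$ vanish, and orthogonal otherwise. So the common kernel of the $b_P$ is $\{w:\psi_0^\dagger\psi_w\ne0\}$. By linear duality, $b=b_P$ for some $P$. ∎

### 5.2 Simplifying $D^\dagger D$

For a subspace $K\subseteq V$, define the *Gram sum*
$$S_K=\big(V\times K,\ \psi_x^\dagger\psi_{x+w},\ \partial_wf(x)\big).$$
Its terms are $\varphi_x^\dagger\varphi_{x+w}$. Its value is $\sum_BM_B^\dagger M_B$, where $B$ ranges over the cosets of $K$ and $M_B=\sum_{x\in B}\varphi_x$. In particular, the value is non-zero.

If $S$ represents $D$, then $S_V$ represents $D^\dagger D$. At the other extreme, $S_0$ has value $\Psi^\dagger\Psi$. The following lemma is the core of the argument.

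**Lemma 5.4.** *Let $S$ be reduced and let $K\subseteq V$ be a subspace. Then $S_K$ is connected to $S_{K^-}$. If $K^-=K$, the normal form of $S_K$ has dimension at least $\dim K$.*

*Proof.* Put $U=U(K)$ and $F(x,w)=\partial_wf(x)$.

**Step 1:** $\operatorname{Rad}F=U\times0$. Use the coordinates $x$ and $x'=x+w$, in which $F=f(x')-f(x)$. If $(u,u')$ lies in the radical, then
$$\partial_{u'}f(x')-\partial_uf(x)$$
has degree at most one. On the diagonal $x=x'$, this function is $f(x+u')-f(x+u)$, a translate of $\partial_{u+u'}f$. Since $S$ is reduced, $u=u'$.

In the coordinates $(x,w)$, every radical direction therefore has the form $(u,0)$. The derivative of $F$ in such a direction is $\partial_u\partial_wf(x)$, which vanishes at $w=0$. If it has degree at most one, it is consequently independent of $x$, so $u\in U$. Conversely, for $u\in U$ it equals $\pi\beta(u,w)$, which has degree at most one.

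**Step 2:** sum out the radical. The resulting sum lives on $(V/U)\times K$, has zero radical, and has terms
$$\gamma(x,w)=\sum_{u\in U}\varphi_{x+u}^\dagger\varphi_{x+u+w}.$$
Each $\gamma(x,0)$ is a sum of non-zero positive semidefinite matrices, so it is non-zero. Since the support is an affine subspace, it must be $(V/U)\times K'$, where
$$K'=\{w\in K:\gamma(0,w)\ne0\}$$
is a subspace. We show that $K'=K^-$.

**Step 3:** a correctable form vanishes on $K'$. Suppose $(u,P,\ell)$ corrects $b$ over $K$. Equation (5) and the $K$-invariance of $g$ give
$$\varphi_{x+u}^\dagger\varphi_{x+u+w}=(-1)^{b(w)}\varphi_x^\dagger\varphi_{x+w}\qquad(w\in K).$$
By (6), $u\in U$. Summing over $x\in U$ yields $\gamma(0,w)=(-1)^{b(w)}\gamma(0,w)$, as required.

**Step 4:** a form $b$ vanishing on $K'$ is correctable. We first arrange that $\beta=0$. The form $\beta$ is symmetric on $U\cap K$. Using a basis adapted to both $U$ and $K$, we extend it to a symmetric bilinear form on $V$. By (3), there is a Clifford phase $q$ with $\partial_u\partial_wq=\pi\beta(u,w)$ on $U\times K$.

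Replace $(\psi,f)$ by $(e^{iq}\psi,f-q)$. This leaves the terms and $U$ unchanged. It replaces $\ell$ by $\ell+\partial_uq$ in each symmetry, so it also leaves the correctable forms unchanged. We may therefore assume $\beta=0$.

Now $\partial_wf(u)=\partial_wf(0)$ for $u\in U$ and $w\in K$. Hence
$$\gamma(0,w)=e^{i\partial_wf(0)}\chi_0^\dagger\chi_w,\qquad\text{where}\quad\chi_w=\sum_{u\in U}\psi_{u+w}\otimes|u\rangle.$$
The map $\sum_w\chi_w\otimes|w\rangle$ is obtained from $\Psi$ by applying the adjoint of $|u,w\rangle\mapsto|u+w\rangle$. So $\chi$ is a stabiliser family on $K$, and it has full support.

By Lemma 5.3(2), there is a Pauli $P\otimes X^{u_0}Z^d$, with $u_0\in U$, such that
$$(P\otimes X^{u_0}Z^d)\chi_w=\lambda(-1)^{b(w)}\chi_w\qquad(w\in K).$$
Comparing the coefficients of $|0\rangle$ gives
$$P\psi_{u_0+w}=\lambda'(-1)^{b(w)}\psi_w\qquad(w\in K)$$
for a constant $\lambda'$. By Lemma 5.3(1), this extends to a symmetry $(u_0,P,c+\pi b_0)$ on all of $V$. Necessarily $b_0|_K=b|_K$. Since $u_0\in U$ and $\beta=0$, condition (6) holds.

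**Step 5:** conclusion. We have shown that the sum of Step 2 has support $(V/U)\times K^-$. The quotient map, restricted to $V\times K^-$, is therefore a morphism from $S_{K^-}$ to that sum. So $S_K$ and $S_{K^-}$ are connected. If $K^-=K$, the sum of Step 2 has full support and zero radical. It is then the normal form of $S_K$, and its dimension is at least $\dim K$. ∎

## 6 From proofs to circuits

### 6.1 The extraction theorem

Every circuit satisfies $C^\dagger C\equiv\mathrm{id}$, since its gates cancel one at a time.

**Lemma 6.1.** *Suppose $D$ is represented by a sum of dimension $k$ with a flow. Then $D\otimes|0\rangle^{\otimes k}\equiv C$ for a circuit $C$.*

*Proof.* In the coordinates of the flow, put
$$\Theta_j=\Delta\big(V,\ \psi_x\otimes|x_{>j}\rangle,\ f\big),\qquad0\le j\le k.$$
Then $\Theta_k\equiv D$ and $\Theta_0\equiv(\mathrm{id}\otimes G_f)\Psi$. The latter equals a circuit, since $\Psi$ is proportional to an isometry.

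Let $(u,P,\ell)$ correct $x_j$, with associated function $g$. Insert a qubit $|0\rangle$ into $\Theta_j$ in the position of $x_j$, and denote its basis variable by $s$. Let $W_j$ be the unitary circuit that applies, in order:

1. a Hadamard gate to $s$;
2. the Pauli $P\otimes X^{u_{>j}}$, controlled by $s$;
3. the gadgets for the phase function $s\,g(x_{>j})$;
4. a Hadamard gate to $s$.

By Lemma 3.4, the result of the first three steps is represented by
$$\big(V\times\mathbb F_2,\ \ P^s\psi_x\otimes|s\rangle\otimes|(x+su)_{>j}\rangle,\ \ f(x)+s\,g(x+su)\big).$$
Substitute $x+su$ for $x$. By (5), the terms become
$$(-1)^{sx_j}\varphi_x\otimes|s\rangle\otimes|x_{>j}\rangle.$$
The phase function becomes
$$f(x+su)+s\,g(x)=f(x)+s\big(\pi x_j-\ell(x)\big),$$
which differs from $f(x)$ by a Clifford phase. The projection to $V$ is therefore a morphism onto
$$\big(V,\ \psi_x\otimes H|x_j\rangle\otimes|x_{>j}\rangle,\ f\big).$$
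After the last Hadamard gate, we have the sum defining $\Theta_{j-1}$.

By Proposition 3.5, $W_j(\Theta_j\otimes|0\rangle)\equiv\Theta_{j-1}$, up to the order of wires. Thus $\Theta_j\otimes|0\rangle\equiv W_j^\dagger\Theta_{j-1}$, and we take $C=W_k^\dagger\cdots W_1^\dagger\Theta_0$. ∎

**Theorem 6.2 (Extraction).** *For a diagram $D$, the following are equivalent:*

1. *$D^\dagger D\equiv\mathrm{id}$;*
2. *$D$ is non-zero, its normal form satisfies $\Psi^\dagger\Psi\propto\mathrm{id}$, and the chain $K_0=V$, $K_{i+1}=K_i^-$ reaches $0$;*
3. *$D$ is non-zero and its normal form has a flow;*
4. *$D\otimes|0\rangle^{\otimes k}\equiv C$ for some $k$ and some circuit $C$.*

*Proof.* (1 ⇒ 2) Clearly $D$ is non-zero. Let $S$ be its normal form. The chain decreases, so it stabilises at some $K=K^-$. By Lemma 5.4, $S_K$ is connected to $S_V$, which represents $D^\dagger D$.

By (1) and Theorem 4.2, the normal form of $S_K$ is the one-point sum of the identity. The second part of Lemma 5.4 forces $K=0$. Comparing values then gives $\Psi^\dagger\Psi\propto\mathrm{id}$.

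(2 ⇒ 3) Choose a basis such that every $K_i$ is spanned by an initial segment. For each $j$, there is an $i$ with
$$K_{i+1}\subseteq\langle e_1,\dots,e_{j-1}\rangle\subseteq\langle e_1,\dots,e_j\rangle\subseteq K_i.$$
The form $x_j$ vanishes on $K_i^-$. It is therefore correctable over $K_i$, and hence over $\langle e_1,\dots,e_j\rangle$.

(3 ⇒ 4) This is Lemma 6.1.

(4 ⇒ 1) Rule (C) removes the scalars $\langle0|0\rangle$, so $D^\dagger D\equiv C^\dagger C\equiv\mathrm{id}$. ∎

### 6.2 The algorithm

We assume that each phase is given as a rational multiple of $\pi$ plus an integer combination of real parameters. The parameters, together with $\pi$, are linearly independent over $\mathbb Q$. Coefficients are written in binary, and parameters may occur repeatedly.

Only one step of the algorithm goes beyond stabiliser computations.

**Lemma 6.3.** *Given $f$ as a list of gadgets and a basis of $K$, one can compute $U(K)$ in polynomial time.*

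*Proof.* Merging terms, write $f=c+\sum_{j=1}^t\alpha_ja_j$ with distinct non-zero linear forms $a_j$. For $r\ge1$,
$$\partial_{v_1}\cdots\partial_{v_r}f(x)=(-2)^{r-1}\sum_j\alpha_j\,a_j(v_1)\cdots a_j(v_r)\,(-1)^{a_j(x)}.\tag{7}$$
For $m\ge1$, let $U_m$ consist of those $u$ for which
$$\partial_u\partial_w\partial_{v_1}\cdots\partial_{v_m}f=0\qquad\text{for all }w\in K\text{ and }v_i\in V.\tag{8}$$
These subspaces increase with $m$, and $U_1=U(K)$. We compute them in descending order.

Choose $e\ge1$ such that $2^e$ annihilates every $\alpha_j$ whose order is a power of two. We may take $e$ polynomial in the input length. Let $J$ consist of those $j$ for which $a_j|_K\ne0$ and the order of $\alpha_j$ is not a power of two. We claim that
$$U_e=\bigcap_{j\in J}\ker a_j.$$
The inclusion $\supseteq$ follows term by term from (7). For the converse, let $u\in U_e$ and $j\in J$. Choose $w\in K$ with $a_j(w)=1$, and take all $v_i=w$. Multiplying (8) by $(-1)^{a_j(x)}$ and summing over $x$ gives $|V|\,2^{e+1}\alpha_ja_j(u)=0$. Thus $a_j(u)=0$.

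Now suppose $U_{m+1}$ is known. For $u\in U_{m+1}$, the derivative in (8) is constant. By (2), it lies in $\{0,\pi\}$ and is additive in $u$. Moreover, it suffices to let $w$ and the $v_i$ range over fixed bases.

Let $\Lambda_m\subseteq\mathbb Z^t$ be generated by the corresponding vectors $\big(a_j(w)a_j(v_1)\cdots a_j(v_m)\big)_j$. By (7) at $x=0$, each $\lambda\in\Lambda_m$ defines a homomorphism
$$U_{m+1}\to\{0,\pi\},\qquad u\mapsto2^{m+1}\sum_j\alpha_ja_j(u)\lambda_j.$$
The space $U_m$ is the common kernel of these maps as $\lambda$ ranges over a basis of $\Lambda_m$.

Finally, multiplying a basis of $\Lambda_m$ coordinatewise by the vectors $(a_j(v))_j$, for $v$ in the basis of $V$, gives generators of $\Lambda_{m+1}$. We start from $\Lambda_0$ and pass to Hermite normal form after each step, which takes polynomial time [18]. Every $\Lambda_m$ is generated by vectors with entries in $\{0,1\}$, so these normal forms have size polynomial in $t$. ∎

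**Theorem 6.4 (Efficiency).** *The conditions of Theorem 6.2 are decidable in polynomial time. If they hold and $t=t(D)$, the following can be constructed in polynomial time.*

1. *A circuit $C\equiv D\otimes|0\rangle^{\otimes k}$ with $k\le t$. It has at most $t(2t+1)$ non-Clifford gates, whose phases are, up to sign, phases of $D$.*
2. *If $D$ is Clifford+T, a deterministic implementation of $D$ with at most $t$ T gates. Its other operations are Clifford gates, preparations, at most $t$ single-qubit measurements, and classically controlled Clifford gates.*

*Proof.* Starting from $\Sigma(D)$, store $\Psi$ by its stabiliser generators and $f$ as a list of at most $t$ gadgets. The support is computed from the generators, and the radical by Lemma 6.3. The Clifford phase in Lemma 2.1 is determined by its values at points of weight at most two. Each normalisation step is therefore polynomial by (S3), and there are at most $t$ non-trivial steps. The result has dimension $k\le t$ and phase function
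$$f=c+\sum_{l=1}^{t}\alpha_la_l,$$
where the $a_l$ are linear and the $\alpha_l$ are, up to sign, the non-Clifford phases of $D$.

Gaussian elimination finds the symmetries of $\Psi$. Once $U(K)$ and $\beta$ are known, (6) is a linear system over $\mathbb F_2$. We can thus compute the chain $K_i$, with its corrections, and decide condition 2 of Theorem 6.2.

The procedure also rejects zero diagrams. We reject whenever $\Psi$ becomes zero, and otherwise every step preserves the value up to a non-zero scalar. If a flow is found, the matrix identities in the proof of Lemma 6.1 show that this value is non-zero.

For (1), we count the gates in Lemma 6.1. The circuit $\Theta_0$ has at most $t$ non-Clifford gates. Up to a Clifford phase, the function $s\,g$ is
$$-s\,\partial_uf=-\sum_{l:\,a_l(u)=1}\alpha_l\,s(1-2a_l)=\sum_{l:\,a_l(u)=1}\alpha_l\big(a_l-(s\oplus a_l)\big).$$
Since $g$ is independent of $x_1,\dots,x_j$, we may set these variables to zero throughout. Each $W_j$ thus has at most $2t$ non-Clifford gates.

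For (2), run $\Theta_0$ and measure $x_1,\dots,x_k$ in the X basis, in this order. Applied to $\Theta_{j-1}$, the outcome $+$ leaves $\Theta_j$. By (5), the outcome $-$ leaves
$$\sum_x(-1)^{x_j}\varphi_x\otimes|x_{>j}\rangle\ \propto\ \big(P\otimes G_gX^{u_{>j}}\big)\Theta_j.$$
The non-constant terms of $g$ have phases $2\alpha_l$ or $\pi$. For a Clifford+T diagram, the operator in brackets is therefore a Clifford unitary, and we undo it. Every branch implements $D$, and all T gates occur in $\Theta_0$. ∎

### 6.3 Consequences

The first consequence answers the question in [19].

**Corollary 6.5.** *Let $D$ be obtained from a circuit by any sequence of standard ZX rewrites, phase polynomial identities and deletions of closed components. Then Theorem 6.4 extracts a circuit from $D$. If $D$ is Clifford+T, the optimal T-count of Corollary 4.3 is attained by a deterministic adaptive implementation.*

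*Proof.* Rewrites preserve condition 1 of Theorem 6.2, so only deletions need checking. Suppose $R\otimes D$ satisfies this condition, where $R$ is closed. Adjoints and tensor products of reduced sums are reduced. Since $R^\dagger\otimes R\otimes D^\dagger D$ has a one-point normal form, so does $R$. Thus $R$ equals the empty diagram, and $R\otimes D\equiv D$.

For the last claim, apply Theorem 6.4(2) to an optimal diagram. ∎

**Corollary 6.6 (Word problem).** *Given diagrams $D$ and $D'$ with $D^\dagger D\equiv\mathrm{id}$, one can decide in polynomial time whether $D\equiv D'$.*

*Proof.* Theorem 6.4 gives a unitary circuit $W$ with $D\otimes|0\rangle^{\otimes k}\equiv W(\mathrm{id}\otimes|0\rangle^{\otimes r})$. Then $D\equiv D'$ if and only if
$$W^\dagger\big(D'\otimes|0\rangle^{\otimes k}\big)\equiv\mathrm{id}\otimes|0\rangle^{\otimes r}.$$
This holds exactly when the left-hand side normalises to a one-point sum whose value is proportional to the right-hand side. ∎

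**Example 6.7 (Ancillas are necessary).** The triply controlled Z gate is proportional to
$$\sum_{y,z,a,b,c,d}(-1)^{yab+zcd}\,(-1)^{yz}\,|abcd\rangle\langle abcd|.$$
Take $f=\pi(yab+zcd)$, which is a sum of gadgets with phases $\pm\pi/4$. This sum has a flow. Translation in $z$ corrects $y$, translation in $y$ corrects $z$, and Paulis on the outputs correct $a,b,c,d$. The corresponding Clifford+T diagram therefore satisfies Theorem 6.2.

The gate has determinant $-1$, while every four-qubit Clifford+T circuit has determinant $1$ [13]. A global phase does not help. It would be an element of $\mathbb Z[1/\sqrt2,i]$ of modulus one, hence an eighth root of unity, and so would not change the determinant. Thus $k$ cannot always be zero in Theorem 6.4(1).

## 7 Discussion and future work

We have determined the image of circuits with clean ancillas in the phase calculus. It consists of the provable isometries, and both membership and equality in it are decidable in polynomial time.

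### 7.1 Related work

**Flow conditions.** Diagrams with gflow can be rewritten into circuits by the standard rules [7]. Pauli flow and ZX-flow reduce to that case [25, 20]. All these diagrams satisfy Theorem 6.2, and Section 1.2 shows that the inclusion is strict. The earlier conditions retain one advantage: for unitaries, they give ancilla-free circuits.

Backens and Perdrix [8] study complete sets of rules that preserve flow. We instead fix the rules and find the condition that they preserve. Our chain $K_i$ is modelled on the backwards search for gflow of Mhalla and Perdrix [23]. The closest precedent for deriving flow from an isometry condition is due to Mhalla et al. [22]. For XY-plane measurements and equally many inputs and outputs, they show that equiprobability at all angles implies gflow.

**Clifford corrections.** These go back to gate teleportation [15]. Hadamard gadgetisation [16, 9, 24] uses them to apply a phase polynomial optimiser to a whole circuit, reading the corrections off that circuit. Theorem 6.4 finds corrections from the diagram alone, after arbitrary rewriting.

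**Path sums.** Amy, Bennett-Gibbs and Ross [3] give an extraction algorithm for Clifford path sums and a heuristic for general ones. Amy and Stinchcombe [5] prove confluence for a restricted system of path sum rewrites. Van de Wetering et al. [28] prove optimality of ZX simplification when every parameter occurs once. Theorem 4.2 and Corollary 4.3 allow arbitrary phases and all phase polynomial identities between them, with optimality measured within the calculus.

### 7.2 Further developments

The phase calculus is not complete, and our results do not cover every diagram whose matrix is an isometry. Adding an Euler decomposition rule makes the ZX-calculus complete [27], and then extraction from provably unitary diagrams is #P-hard [10]. It remains open which intermediate calculi admit efficient extraction. Restricted non-linear substitutions in path sums are a natural first case.

We have also not tried to minimise the number of ancillas. In particular, we do not know the complexity of deciding whether a provably unitary diagram can be rewritten into a circuit with none.
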